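\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Symmetries and Taut Detected Surfaces]{Symmetries and Taut Surfaces Detected by the Character Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an action of a finite volume hyperbolic 3-orbifold group on a tree has a dual 2-suborbifold whose preimage in every finite manifold cover has least complexity among all dual surfaces. We apply this to a hyperbolic 3-manifold with any number of cusps. Given a quotient orbifold with the same number of cusps, all flexible, every valuation on a canonical component that detects a surface detects one of least complexity that is pulled back from the quotient. No other orientable quotient has this property. This strengthens a theorem of Leach and Petersen. As applications, we bound the Euler characteristic of detected surfaces in terms of the order of the symmetry group, and we give two-bridge knots whose canonical components detect an arbitrarily small proportion of their strongly detected slopes.
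\end{abstract}

\maketitle

\section{Introduction}

A representation of the fundamental group of a 3-manifold $M$ into $\SL_2(K)$, where $K$ is a field with a discrete valuation $v$, gives an action on a tree $T_v$. Culler and Shalen \cite{CS} showed that there are essential surfaces dual to this action whenever some trace has negative valuation, and that ideal points of curves in the character variety $X(M)$ supply such representations. Boyer and Zhang \cite{BZ} treated $\PSL_2$. One action has many dual surfaces. We study whether one of them can be as simple as possible and as symmetric as possible at the same time.

Let $M$ be an orientable hyperbolic 3-manifold of finite volume. A {\em canonical component} $X_0(M)$ is a component of $X(M)$ through the character of a discrete faithful representation. Leach and Petersen \cite[Theorem 1.1]{LP} considered the case where $M$ has one cusp and $G\le \Isom^+(M)$ is such that the cusp of $M/G$ is flexible, meaning that its cross section is a torus or a pillowcase. They proved that a valuation on $X_0(M)$ which detects a surface detects a $G$-invariant essential surface. Their theorem gives no control on the topology of that surface.

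For a surface $F$, let $\chi_-(F)$ be the sum of $\max\{0,-\chi(C)\}$ over its components $C$. We call an essential surface dual to an action on a tree {\em taut} if, among all surfaces dual to the action, it minimizes both $\chi_-$ and the number of boundary curves on each boundary torus. We call an orientable orbifold $Q$ covered by $M$ a {\em flexible quotient} if $Q$ has as many cusps as $M$ and all of them are flexible. The covering need not be regular. Our main result is proved in Section~\ref{sec:main}.

\begin{restatable}{thm}{maintheorem}\label{thm:main}
Let $M$ be an orientable finite volume hyperbolic 3-manifold with any number of cusps, and let $Q$ be a flexible quotient of $M$. Let $v$ be a discrete valuation on a field $K$ of any characteristic, and let $\phi:\pi_1(M)\to \mathrm{(P)SL}_2(K)$ be associated to $X_0(M)$, with $v(\tr\phi(\gamma))<0$ for some $\gamma$. Then there are pairwise disjoint taut surfaces $F_1,\dots,F_e$ dual to $T_v$ whose union $F$ is the preimage of a 2-suborbifold of $Q$. The surface $F$ is taut for the tree $T_v^{(e)}$ obtained by dividing each edge of $T_v$ into $e$ edges. If the image of $\phi$ is not virtually solvable, one can take $e=2$.

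Conversely, if an orientable orbifold $Q$ covered by $M$ satisfies this conclusion at every ideal point of every curve in $X_0(M)$, then $Q$ is a flexible quotient.
\end{restatable}

The phrase ``associated to $X_0(M)$'' is defined in Section~\ref{sec:char}. It covers affine points, ideal points of curves, and reductions modulo a prime, as in the theory of Garden and Tillmann \cite{GT}. Subdividing $T_v$ amounts to passing to a ramified extension of $K$. Field extensions are also allowed in the proof in \cite{LP}, and we say that $v$ {\em detects} any surface dual to some $T_v^{(e)}$. The subdivision is there because a symmetry may, for example, reverse an edge of $T_v$. If $M$ has cusps, a result of Behrstock and Neumann \cite{BN} provides a flexible quotient $Q_M$ that is covered by all the others. So $Q_M$ records exactly how much orientation preserving symmetry, hidden or not, can be imposed on taut surfaces throughout $X_0(M)$.

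Most of the work lies in the following theorem, which concerns arbitrary actions on trees and is proved in Section~\ref{sec:trees}.

\begin{restatable}{thm}{treetheorem}\label{thm:tree}
Let $Q$ be a finite volume hyperbolic 3-orbifold, and let $\pi_1^{orb}(Q)$ act non-trivially and without inversions on a tree $T$. Then there is a 2-suborbifold $S$ dual to the action whose preimage in every finite orientable manifold cover of $Q$ is taut. In particular, the least value of $\chi_-$ on dual surfaces is multiplicative under finite covers.
\end{restatable}

Essential dual 2-suborbifolds were constructed in \cite[Theorem 1.2]{LP}, and also by Yokoyama (see the discussion there). What is new in Theorem~\ref{thm:tree} is that the preimage of $S$ competes successfully with all dual surfaces in the cover, including those with no symmetry. The closest earlier results concern groups acting on a line. Edmonds \cite{Ed} found invariant minimal genus Seifert surfaces for periodic knots, Gabai \cite[Corollary 6.13]{Ga} proved that the Thurston norm is multiplicative, and Przytycki and Schultens \cite{PS} proved a fixed point theorem for the Kakimizu complex. Hirasawa, Hiura and Sakuma \cite{HHS} showed that the analogue of Edmonds' theorem fails for strong inversions, which reverse the line. Our proof uses the exchange and round-off argument of Meeks and Yau \cite{MY} and Freedman, Hass and Scott \cite{FHS}, in a version of the piecewise linear setting of Jaco and Rubinstein \cite{JR}; see also \cite{TW}. A general tree provides no oriented sum of surfaces, and we replace it by taking midpoints and barycenters in the tree. Rounding midpoints up and down is an idea from discrete convex analysis; see \cite{Ko}.

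Let $\Sym(M)$ be the group of orientation preserving isometries that preserve each cusp and act on its first homology by $\pm1$. The first corollary contains the theorem of Leach and Petersen, and shows that their hypothesis on the cusp can be dropped.

\begin{cor}\label{cor:sym}
Every valuation as in Theorem~\ref{thm:main} detects a taut surface that is invariant under $\Sym(M)$, and no larger subgroup of $\Isom^+(M)$ has this property. If $M$ has at most one cusp, then $\Sym(M)=\Isom^+(M)$.
\end{cor}

Because the symmetric surface is taut, it constrains every other dual surface.

\begin{cor}\label{cor:hurwitz}
In Theorem~\ref{thm:main}, let $d$ be the degree of $M\to Q$ and suppose that the image of $\phi$ is not virtually solvable. Then every surface $F'$ dual to $T_v$ satisfies $\chi_-(F')\ge d/84$. If some peripheral trace has negative valuation, then $\chi_-(F')\geq d/12$. In particular, if $M$ has one cusp, these bounds hold at every ideal point of $X_0(M)$ with $d=|\Isom^+(M)|$.
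\end{cor}

\noindent The next corollary extends \cite[Corollary 1.4]{LP}.

\begin{cor}\label{cor:slopes}
For each cusp of $M$ there are two essential surfaces, pulled back from $Q_M$, which have boundary on that cusp only and have different slopes.
\end{cor}

A boundary slope is {\em strongly detected} at an ideal point if every essential surface dual to the tree has non-empty boundary of that slope. Leach and Petersen \cite[Theorem 1.6]{LP} showed that each hyperbolic symmetric double twist knot has one strongly detected slope that is missed by the canonical component. For other work on symmetries and on non-canonical components, see \cite{PP,BR,Chu,BCD}. In Section~\ref{sec:twobridge} we show that almost all slopes can be missed. Let $\mathrm{Fib}_j$ denote the Fibonacci numbers, with $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.

\begin{restatable}{thm}{bridgetheorem}\label{thm:bridge}
For each even $m\ge2$ there is a hyperbolic two-bridge knot all of whose boundary slopes are strongly detected, such that at least $2^m-1$ of them are not detected on a canonical component and at most $\mathrm{Fib}_{m+3}$ of them are. The proportion detected on a canonical component tends to $0$ as $m\to\infty$.
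\end{restatable}

\subsection{Organization}
Section~\ref{sec:orbifolds} describes flexible quotients and the basic operations on dual surfaces. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:trees}. In Section~\ref{sec:char} we obtain the trace identities that a flexible quotient imposes on $X_0(M)$, and in Section~\ref{sec:extend} we use such identities to produce an action of the orbifold group on a tree. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:twobridge} treats two-bridge knots.

\section{Orbifolds and Dual Surfaces}\label{sec:orbifolds}

Let $Q=\HH^3/\Lambda$ have finite volume. Remove from $\HH^3$ a $\Lambda$-invariant family of open horoballs with disjoint closures, one at each parabolic fixed point. Call the result $H$, and identify $Q$ with $H/\Lambda$. A {\em manifold cover} of $Q$ is $M=H/\Gamma$, where $\Gamma\le\Lambda$ is torsion free, orientation preserving and of finite index. Such an $M$ is compact and irreducible, its boundary consists of incompressible tori, and it contains no essential tori or annuli. A cusp of an orientable $Q$ is flexible exactly when its group acts on a horosphere by maps $z\mapsto \pm z+b$.

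\begin{lemma}\label{lem:flexible}
Let $M=H/\Gamma$.
\begin{enumerate}
\item If $H/\Lambda$ is a flexible quotient, $\mu\in\Gamma$ is parabolic and $\lambda\in\Lambda$, then $\lambda\mu\lambda^{-1}$ is conjugate in $\Gamma$ to $\mu^{\pm1}$.
\item For $G\le\Isom^+(M)$, the orbifold $M/G$ is a flexible quotient if and only if $G\le \Sym(M)$.
\item If $M$ has at most one cusp, then $\Sym(M)=\Isom^+(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the groups $\Gamma$ and $\Lambda$ have the same orbits on parabolic points. So there is $\delta\in\Gamma$ such that $\delta\lambda$ fixes the fixed point of $\mu$. Then $\delta\lambda$ has the form $z\mapsto\pm z+b$, and it conjugates the translation $\mu$ to $\mu^{\pm1}$. Part (2) restates the definitions. For (3), assume there is one cusp. An element of $\Isom^+(M)$ acts on $H_1(\partial M;\Q)$ as a finite order element of $\SL_2(\Z)$. It preserves the kernel of $H_1(\partial M;\Q)\to H_1(M;\Q)$, which is a line. So it has a real eigenvalue and equals $\pm I$.
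\end{proof}

If $M$ has cusps, then \cite[Proposition 2.1]{BN}, with target degree $2$ at every cusp, says that there is a unique flexible quotient $Q_M$ covered by all the others.

\subsection{Dual surfaces}

Surfaces are compact, tame and properly embedded, and they may be disconnected. A non-empty two-sided surface is {\em essential} if each component is $\pi_1$-injective and is neither a sphere nor boundary parallel. In a manifold cover, every component of an essential surface has $\chi<0$.

Let $\Gamma$ act on a simplicial tree $T$ without inversions and non-trivially, that is, with no fixed vertex. Write $\ell(\gamma)$ for the translation length of $\gamma$. Since $\Gamma$ is finitely generated, some element is hyperbolic \cite{Se}, so finite index subgroups also act non-trivially. Since there are no inversions, the edges of $T$ can be oriented invariantly.

For a surface $F\subset M$, let $\tilde F$ be its preimage in $H$, and call the components of $H-\tilde F$ {\em regions}. A {\em labelling} of $F$ is a $\Gamma$-equivariant map $f$ from regions to vertices of $T$ such that the regions on the two sides of each component of $\tilde F$ have adjacent labels. We say that $F$ is {\em dual} to $T$ if it has a labelling. Such a surface is non-empty because the action is non-trivial, and two-sided because there are no inversions.

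This agrees with the usual definition, in which $\tilde F$ is the preimage of the set of midpoints of edges under an equivariant map $H\to T$ transverse to that set. Such a map sends each region into a neighborhood of one vertex, which we take as its label. Conversely, a labelling gives such a map by sending a bicollar of $\tilde F$ linearly onto edges. In particular dual surfaces exist \cite{Sh}. If the action extends to $\Lambda$, a {\em dual 2-suborbifold} of $Q$ is the quotient of a $\Lambda$-invariant $\tilde F$ with a $\Lambda$-equivariant labelling.

A {\em surgery disc} for $F$ is a disc $D$ such that either $D\cap F=\partial D$, or $D\cap F$ is an arc of $\partial D$ whose complementary arc is $D\cap\partial M$. It is {\em essential} if $D\cap F$ does not cut off a disc from $F$.

\begin{lemma}\label{lem:moves}
Let $F$ be dual to $T$.
\begin{enumerate}
\item Surgery along a surgery disc gives a dual surface and does not increase $\chi_-$. It decreases $\chi_-$ if the disc is essential and meets a component with $\chi<0$.
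\item If a component of $F$ is a sphere, a disc or boundary parallel, and $B$ is the ball or product that it cuts off, then $F-B$ is dual to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), give each lift of a thin neighborhood of the disc the label of the region on the other side of $\tilde F$. The statements about $\chi_-$ are the usual Euler characteristic count. For (2), each component of the preimage of $B$ has connected frontier. Give it the label of the region just outside.
\end{proof}

Suppose that $\partial F$ consists of essential curves. Then $\tilde F$ cuts each boundary plane of $H$ that it meets into strips, and the labels of consecutive strips form a bi-infinite edge path in $T$. We call the labelling {\em reduced} if none of these paths backtracks.

\begin{lemma}\label{lem:boundary}
Let $F$ have a reduced labelling, and let $P$ be a boundary torus. Then $F$ minimizes the number of boundary curves on $P$ among dual surfaces. It meets $P$ if and only if $\pi_1(P)$ contains a hyperbolic element. In that case its slope is the unique slope $\alpha$ on $P$ with $\ell(\alpha)=0$, and every dual surface has boundary curves of this slope.
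\end{lemma}

\begin{proof}
If $F$ misses $P$, then $\pi_1(P)$ fixes a label and there is nothing more to prove. Suppose that $F$ has $n>0$ curves of slope $\alpha$ on $P$. The labels of the strips form a line in $T$, along which $\pi_1(P)$ translates. So $\ell(\gamma)=n\Delta(\gamma,\alpha)$ for $\gamma\in\pi_1(P)$, where $\Delta$ is the geometric intersection number. If another dual surface has $n'$ essential curves of slope $\alpha'$ on $P$, then $\ell(\gamma)\le n'\Delta(\gamma,\alpha')$ for all such $\gamma$. This forces $n'>0$, then $\alpha'=\alpha$, and then $n'\geq n$.
\end{proof}

\begin{lemma}\label{lem:subdivide}
A taut surface for $T^{(e)}$ is a disjoint union of $e$ taut surfaces for $T$.
\end{lemma}

\begin{proof}
Orient the edges of $T$ invariantly, and number the pieces of each edge $1,\dots,e$ in order. If $F$ is taut for $T^{(e)}$, let $F_j$ consist of the components that correspond to pieces numbered $j$. Collapsing all other pieces shows that $F_j$ is dual to $T$. If $F'$ is dual to $T$, then $e$ parallel copies of $F'$ are dual to $T^{(e)}$, so $\sum_j\chi_-(F_j)\le e\chi_-(F')$. Taking $F'$ to minimize $\chi_-$ shows that each $F_j$ does too. The same argument applies to the number of curves on each boundary torus.
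\end{proof}

\section{Taut 2-suborbifolds Dual to Actions on Trees}\label{sec:trees}

In this section $\Lambda$ acts non-trivially and without inversions on $T$, and we fix a $\Lambda$-invariant orientation of the edges. Let $N=H/\Gamma$ be a manifold cover with $\Gamma$ normal in $\Lambda$, and let $G=\Lambda/\Gamma$. If $F\subset N$ has labelling $f$, and $\lambda\in\Lambda$ represents $g\in G$, then $gF$ has the labelling $gf=\lambda f\lambda^{-1}$.

The proof of Theorem~\ref{thm:tree} goes as follows. We put a complexity on dual surfaces in $N$ and show that its normal minimizers are taut. We then use a length in the 2-skeleton to single out some of the minimizers, and show in Proposition~\ref{prop:disjoint} that these can be made disjoint from one another. This applies to the $G$-translates of any one of them. In Proposition~\ref{prop:average} we average the labellings of the translates to obtain an invariant minimizer. Finally we compare different covers.

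\subsection{Minimal surfaces}

By \cite{Il}, $N$ has a $G$-invariant triangulation. After barycentric subdivision, an element that preserves a simplex fixes it pointwise, so $G$ permutes the tetrahedra freely. A normal surface is determined up to normal isotopy by the number of points in which it meets each edge. If these numbers are $G$-invariant, the surface has a $G$-invariant position: space the points evenly, join them by straight arcs, choose the discs in one tetrahedron from each orbit, and translate.

For $F$ in general position, let $w(F)$ be the number of points in which $F$ meets the edges, and let $w_\partial(F)$ be the number of these in $\partial N$. Put
\[
c(F)=(\chi_-(F),\,w_\partial(F),\,w(F)),
\]
and order $\R^3$ lexicographically. Let $c_0$ be the least value of $c$ on dual surfaces. We call a dual surface {\em minimal} if $c(F)=c_0$.

\begin{lemma}\label{lem:normal}
If $F$ is minimal, there is a normal minimal surface which meets the edges in the same points, and whose arcs in each triangle join the same pairs of points as the arcs of $F$.
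\end{lemma}

\begin{proof}
Apply Haken's normalization procedure (see \cite[Section 3.3]{Ma}). Its steps are isotopies, surgeries along discs, and deletions of spheres and discs. By Lemma~\ref{lem:moves} they preserve duality and do not increase $\chi_-$. No step increases the number of points on any edge, and each step either decreases $w$ or leaves the points and the pairs joined by arcs unchanged. By minimality no step decreases $w$.
\end{proof}

\begin{lemma}\label{lem:taut}
A normal minimal surface $F$ is taut and has no essential surgery disc. Each labelling of $F$ is reduced.
\end{lemma}

\begin{proof}
Each component of $F$ meets an edge, so a union of some but not all of the components is never dual to $T$. By Lemma~\ref{lem:moves}(2), no component is a sphere, a disc or boundary parallel. By Lemma~\ref{lem:moves}(1), no essential surgery disc meets a component with $\chi<0$. If one met a torus or annulus, surgery would turn that component into a sphere or discs. Deleting these would leave a dual union of other components, which is impossible. So there is no essential surgery disc, and $F$ is essential by the loop theorem.

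Suppose that the labels backtrack at a strip covering an annulus $A\subset\partial N$. The two boundary curves of $A$ are distinct, since otherwise a peripheral element would invert an edge. Attach $A$ to $F$ and push it into the interior. The result is dual to $T$, because the two neighboring strips have the same label. It has the same $\chi_-$ and smaller $w_\partial$, a contradiction. So the labelling is reduced, and $F$ is taut by Lemma~\ref{lem:boundary}.
\end{proof}

The next lemma takes the place of the oriented sum. If $F$ and $F'$ are transverse, a {\em patch} is a piece obtained by cutting $F$ or $F'$ along $F\cap F'$.

\begin{lemma}\label{lem:exchange}
Let $F$ and $F'$ be transverse dual surfaces. One can cut and paste along all curves of $F\cap F'$ so that the result is a disjoint union $F_+\sqcup F_-$ of two dual surfaces.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be labellings. On each component of $H-(\tilde F\cup\tilde F')$, let $m$ be the midpoint of the geodesic between the values of $f$ and $f'$. This is a vertex of $T^{(2)}$. When we cross a patch, one end of the geodesic moves along one edge, so $m$ moves along exactly one edge of $T^{(2)}$.

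The four quadrants around a curve of $\tilde F\cap \tilde F'$ therefore give a closed path of length four in the tree $T^{(2)}$. So some pair of opposite quadrants has the same value of $m$. Cut and paste so as to join such a pair. The choices can be made $\Gamma$-equivariantly, since $F$ and $F'$ are two-sided and so the stabilizer of the curve preserves each quadrant. The resulting embedded surface is dual to $T^{(2)}$, with labelling $m$. As in Lemma~\ref{lem:subdivide}, the components that correspond to the first halves of edges form a surface dual to $T$, and so do those that correspond to the second halves.
\end{proof}

\subsection{Shortest surfaces}

Give each triangle of $N$ the metric of a Euclidean equilateral triangle of side $1$. For a point $p$ at position $t\in(0,1)$ on an edge, put $\beta(p)=1/(t(1-t))$. This does not depend on the direction of the edge. For $F$ in general position, define
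\[
L(F)=\sum_p\beta(p)+\sum_{a}|a|.
\]
Here $p$ runs over the points in which $F$ meets the edges, $a$ runs over the arcs in which $F$ meets the triangles, and $|a|$ is the distance between the ends of $a$.

If $F$ is normal, let each point $p$ slide freely along its edge to a position $t_p$, allowing points to pass one another. The same formula defines a function $L_F(t)$ on an open cube. This function is smooth, strictly convex and proper, so it has a unique critical point $t^*$, which is its minimum. We call two points of $F$ on the same edge {\em tied} if they have the same position at $t^*$. We call the straight segment joining the ends of an arc a {\em chord}.

\begin{lemma}\label{lem:ties}
The position $t^*$ weakly preserves the order of the points of $F$ on each edge. If $p$ and $q$ are tied, then at $t^*$ the chords from $p$ and from $q$ coincide in every triangle containing their edge.
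\end{lemma}

\begin{proof}
Given $t$, permute the positions on each edge into the order prescribed by $F$, and call the result $t'$. We claim that $L_F(t')\le L_F(t)$. By continuity we may assume that the positions are distinct. The $\beta$ terms do not change. In a triangle, consider all matchings of the marked points by chords joining different sides. Two crossing chords are the diagonals of a quadrilateral. At least one pair of opposite sides of this quadrilateral again consists of chords joining different sides, and that pair is shorter than the diagonals. So a shortest matching has no crossings. There is only one matching without crossings, and it is the one given by $t'$. This proves the claim, and the first statement follows from the uniqueness of $t^*$.

Now let $p$ and $q$ be tied, and direct their edge so that $p$ precedes $q$ on $F$. In each triangle $\tau$ containing the edge, let $\theta_\tau(p)$ and $\theta_\tau(q)$ be the angles that their chords make with the forward direction. The arcs of $F$ are disjoint and $t^*$ is weakly order preserving, so $\theta_\tau(p)\ge\theta_\tau(q)$. Since $t^*$ is critical,
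\[
\sum_\tau\cos\theta_\tau(p)=\beta'(t^*_p)=\beta'(t^*_q)=\sum_\tau\cos\theta_\tau(q).
\]
Hence $\theta_\tau(p)=\theta_\tau(q)$ for every $\tau$.
\end{proof}

There are finitely many normal minimal surfaces up to normal isotopy. Let $L_0$ be the least value of $\min L_F$ among them, and call those which attain it {\em shortest}. By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:L0}
L(F)\ge L_0\quad\text{for every minimal surface } F.
\end{equation}

\begin{prop}\label{prop:disjoint}
Any shortest surfaces $F_1,\dots,F_r$ can be made pairwise disjoint by normal isotopies.
\end{prop}

\begin{proof}
We move each surface a distance of order $\delta$ from its critical position. This costs $O(\delta^2)$ in length. We then show that any remaining intersection would allow a saving of order $\delta$.

\smallskip
\noindent{\em Step 1: the perturbation.} Choose $0<\eta_1<\dots<\eta_r<1/4$ and a transverse orientation on each $F_i$. Let $p$ be a point of $F_i$ on an edge with unit direction $u$, and let $n_p=\pm u$ be the direction given by the transverse orientation. Suppose that $p$ is the $j$th, in the direction $u$, of a maximal set of $k$ tied points of $F_i$. Move $p$ from its critical position by the vector
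\[
\delta\Big(\big(j-\tfrac{k+1}{2}\big)u+\eta_i n_p\Big).
\]
This does not depend on the choice of $u$. For small $\delta>0$ the points of $F_i$ are now distinct and in their correct order. From now on $F_i$ denotes a normal surface through these points, with straight arcs. Since $t^*$ is critical,
\begin{equation}\label{eq:quadratic}
L(F_i)\le L_0+O(\delta^2).
\end{equation}

Consider a chord of $F_i$ cutting off a vertex $z$ of a triangle. By Lemma~\ref{lem:ties}, the points tied with one of its ends are joined, in order, to the points tied with the other. The transverse orientation points toward $z$ at both ends or at neither. So the two ends are moved away from $z$ by the same signed distance $\delta s$, where $s\in\frac12\Z\pm\eta_i$. These sets are disjoint for different $i$. Therefore two chords with the same limit as $\delta\to0$ are disjoint.

\smallskip
\noindent{\em Step 2: the saving at a corner.} Let $F$ and $F'$ be two of the $F_i$. We write $\kappa$ for various positive constants independent of $\delta$. Distinct marked points on an edge are at least $\kappa\delta$ apart, and all marked points stay a definite distance from the vertices. So each marked point of a triangle is at least $\kappa\delta$ from every chord that does not end at it. The distance between two disjoint segments is attained at an end of one of them, so disjoint chords are also at least $\kappa\delta$ apart. It follows that the crossings of $F$ with $F'$ cut the chords into segments of length at least $\kappa\delta$.

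By Step 1, two crossing chords have distinct limits, and these limits meet. So the angle at a crossing is bounded away from $0$ and $\pi$. Cutting off the corner at a crossing gives the following.
\begin{itemize}
\item[$(*)$] A broken line made of these segments that passes from one surface to the other at some crossing is longer, by at least $\kappa\delta$, than the distance between its ends. If it is closed, its length is at least $\kappa\delta$.
\end{itemize}

Suppose that some chord of $F$ crosses a chord of $F'$. By isotopies inside the tetrahedra, make $F$ and $F'$ transverse, and remove by innermost disc moves all curves of $F\cap F'$ that miss the 2-skeleton. Then every curve of $F\cap F'$ contains a crossing. A {\em disc patch} is a patch that is a disc and whose frontier is a single circle or arc of $F\cap F'$. We obtain a contradiction whether or not there is one.

\smallskip
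\noindent{\em Step 3: there is a disc patch.} For a union of patches $P$, define $A(P)\in\R^3$ as follows. The first two entries are $w_\partial(P)$ and $w(P)$. The third is the sum of $\beta$ over the marked points of $P$, plus the length of the intersection of $P$ with the triangles. This quantity is additive and has non-negative entries.

Choose a disc patch $D$ with least $A(D)$, say $D\subset F$. It is a surgery disc for $F'$, so by Lemma~\ref{lem:taut} its frontier cuts off a disc $D'$ from $F'$. The disc $D'$ contains a disc patch, so $A(D)\le A(D')$. Let $F''=(F'-D')\cup D$. Up to isotopy, $F''$ is obtained from $F'$ by surgery along $D$ and deletion of a sphere or disc. So it is dual to $T$ by Lemma~\ref{lem:moves}. (No other component is lost in the deletion, since that would lower $\chi_-$.)

We have $\chi_-(F'')=\chi_-(F')$ and $A(F'')\le A(F')$. As $F'$ is minimal, the first two entries of $A(F'')$ and $A(F')$ agree. So $F''$ is minimal, and the third entry of $A(F'')$ is at most $L(F')$. The frontier of $D$ contains a crossing, so $(*)$ and \eqref{eq:quadratic} give
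\[
L(F'')\le L_0+O(\delta^2)-\kappa\delta .
\]
For small $\delta$ this contradicts \eqref{eq:L0}.

\smallskip
\noindent{\em Step 4: there is no disc patch.} Form $F_+$ and $F_-$ as in Lemma~\ref{lem:exchange}. No component of either is a sphere or a disc. Indeed, such a component would either be a component of $F$ or $F'$, or contain an innermost or outermost seam, which would cut off a disc patch. Cutting and pasting preserves the total Euler characteristic and the marked points, so $c(F_+)+c(F_-)=2c_0$. Hence $F_+$ and $F_-$ are both minimal. By $(*)$ and \eqref{eq:quadratic},
\[
L(F_+)+L(F_-)\le 2L_0+O(\delta^2)-\kappa\delta,
\]
which again contradicts \eqref{eq:L0}.

\smallskip
So for small $\delta$ the $F_i$ are pairwise disjoint in the 2-skeleton. In each tetrahedron the boundaries of their normal discs are disjoint, and we can choose the discs to be disjoint as well.
\end{proof}

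\subsection{Averaging}

The {\em barycenter} of points $x_1,\dots,x_n$ of $T$ is the unique point that minimizes $\sum_i d(\,\cdot\,,x_i)^2$. Since $T$ is a complete CAT(0) space, \cite[Theorem 6.3]{St} gives
\begin{equation}\label{eq:bary}
d\big(\mathrm{bar}(x_1,\dots,x_n),\mathrm{bar}(y_1,\dots,y_n)\big)\le\frac1n\sum_i d(x_i,y_i).
\end{equation}

\begin{prop}\label{prop:average}
There is a $G$-invariant normal minimal surface with a $\Lambda$-equivariant labelling.
\end{prop}

\begin{proof}
Let $F$ be shortest, with labelling $f$. The surfaces $gF$, for $g\in G$, are all shortest. By Proposition~\ref{prop:disjoint} they are normally isotopic to disjoint surfaces, whose union is a two-sided normal surface $W$. The numbers of points of $W$ on the edges are $G$-invariant. So after a normal isotopy $W$ is $G$-invariant, and $F$ is a union of components of $W$.

Let $\mathcal R$ be the set of regions of $H-\tilde W$. Let $h:\mathcal R\to T$ be any $\Gamma$-equivariant map, whose values need not be vertices. For a component $C$ of $W$, let $d_C(h)$ be the distance between the values of $h$ on the two sides of a lift of $C$. Put
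\[
c(h)=\sum_C d_C(h)\,c(C)\in\R^3 .
\]
Suppose that $h$ takes values in the vertices. Let $W_h$ consist of $d_C(h)$ parallel copies of each $C$. The stabilizer in $\Gamma$ of a lift of $C$ fixes the two adjacent values of $h$, and hence the geodesic between them. We can therefore label $W_h$ by running along these geodesics. So $W_h$ is dual to $T$, and $c(h)=c(W_h)\ge c_0$.

We may regard $f$ and its translates $gf$ as maps on $\mathcal R$, and $c(gf)=c_0$ for all $g$. Let $b(R)$ be the barycenter of the points $(gf)(R)$, for $g\in G$. The map $b$ is $\Lambda$-equivariant. By \eqref{eq:bary}, each entry of $c(b)$ is at most the corresponding entry of $c_0$.

For $s\in(0,1)$, let $r_s$ be the map from $T$ to its vertex set that sends a point at position $t\in[0,1]$ on an oriented edge to the initial vertex if $t\le s$, and to the terminal vertex otherwise. This map is $\Lambda$-equivariant, and
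\[
\int_0^1 d(r_s(x),r_s(y))\,ds=d(x,y).
\]
So $\int_0^1 c(r_s\circ b)\,ds=c(b)$. Each $c(r_s\circ b)$ is at least $c_0$ lexicographically, while their average is at most $c_0$ in each entry. Comparing the three entries in turn shows that $c(r_s\circ b)=c_0$ for almost every $s$. Fix such an $s$ and put $h=r_s\circ b$.

The normal surface $W_h$ is minimal. The labels that it assigns along a directed edge of the triangulation of $H$ form the concatenation of the geodesics between consecutive values of $h$. This path depends $\Lambda$-equivariantly on the edge. In particular its length is invariant, so we can put $W_h$ in a $G$-invariant position. Every region of a normal surface meets an edge, so the labelling is then $\Lambda$-equivariant.
\end{proof}

\subsection{Passing to other covers}

We can now prove the theorem.

\treetheorem*

\begin{proof}
Let $\tilde F\subset H$ be the preimage of the surface given by Proposition~\ref{prop:average}, and let $S=\tilde F/\Lambda$. The function $\chi_-$ is multiplicative under finite covers of orientable surfaces. So for any dual 2-suborbifold $S'$, the value of $\chi_-$ on its preimage in a manifold cover, divided by the degree of that cover, is a number $x(S')$ independent of the cover. By minimality in $N$ we have $x(S)\le x(S')$ for all $S'$.

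Let $M\to Q$ be a manifold cover of degree $d$, and let $F'\subset M$ be any dual surface. Choose a regular manifold cover $N_1\to Q$ that factors through $M$. Proposition~\ref{prop:average}, applied to $N_1$, gives a dual 2-suborbifold $S_1$ whose preimage minimizes $\chi_-$ in $N_1$. The preimage of $F'$ in $N_1$ is dual to $T$, so
\[
\chi_-(F')/d\ \ge\ x(S_1)\ \ge\ x(S).
\]
Thus the preimage of $S$ in $M$ minimizes $\chi_-$. By Lemma~\ref{lem:taut}, the components of $\tilde F$ are simply connected, their quotients have $\chi<0$, and the labelling is reduced. These properties do not depend on the cover. So the preimage of $S$ in $M$ is essential, and it is taut by Lemma~\ref{lem:boundary}.
\end{proof}

Taking $Q=M$ shows that taut surfaces always exist, and that one of them has a reduced labelling. All taut surfaces have the same number of curves on each boundary torus, so Lemma~\ref{lem:boundary} gives the following.

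\begin{cor}\label{cor:meets}
A taut surface meets a boundary torus $P$ if and only if $\pi_1(P)$ contains a hyperbolic element. Its slope on $P$ is then the unique slope with $\ell=0$.
\end{cor}

\section{Character Varieties}\label{sec:char}

Let $M=H/\Gamma$ have $k\ge0$ cusps. The character variety $X(M)$ is the algebraic set of characters of representations $\Gamma\to\SL_2(\C)$. For $\gamma\in\Gamma$ let $I_\gamma$ be the regular function $\chi\mapsto\chi(\gamma)$. We use the following form of Thurston's Dehn filling theorem; see \cite[Theorem B.1.2]{BP}. For $k=0$ it is Weil's local rigidity theorem.

\begin{thm}\label{thm:local}
Let $\chi_0$ be the character of a discrete faithful representation, and choose a primitive element $\mu_i$ in the group of each cusp. Then $(I_{\mu_1},\dots,I_{\mu_k})$ maps a neighborhood of $\chi_0$ in $X(M)$ biholomorphically onto an open subset of $\C^k$.
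\end{thm}

We fix such a $\chi_0$, and let $X_0(M)$ be the component containing it.

\subsection{Valuations}

Let $v:K^*\to\Z$ be a surjective valuation. The group $\PSL_2(K)$ acts without inversions on the tree $T_v$ of homothety classes of lattices in $K^2$, and the ends of $T_v$ form the projective line over the completion of $K$ \cite{Se}. A representation $\phi:\Gamma\to\mathrm{(P)SL}_2(K)$ gives an action with
\begin{equation}\label{eq:length}
\ell(\gamma)=\max\{0,-v(\tr^2\phi(\gamma))\};
\end{equation}
see \cite{Sh}. If this action fixes an end or preserves a pair of ends, then $\phi(\Gamma)$ is virtually solvable.

We say that $\phi$ is {\em associated to} $X_0(M)$ if the elements $\tr^2\phi(\gamma)$ satisfy every polynomial relation with integer coefficients that holds among the functions $I_\gamma^2$ on $X_0(M)$. This includes the representations whose characters lie on $X_0(M)$, and those whose characters lie on a reduction of it modulo a prime.

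It also includes ideal points. For an ideal point $x$ of an irreducible curve $C\subset X_0(M)$, Culler and Shalen \cite{CS} construct a field $K\supset\C(C)$, a discrete valuation $v$ extending a positive multiple of the order of vanishing at $x$, and a tautological representation $\phi$ with $\tr\phi(\gamma)=I_\gamma|_C$. If $\chi_0\in C$, then $\phi(\Gamma)$ is not virtually solvable. Otherwise all commutators in some finite index subgroup would have trace $2$ on $C$, and this is false at $\chi_0$.

\subsection{Flexible quotients and the canonical component}

For one cusp, the next proposition follows from work of Long and Reid \cite{LR}; compare \cite[Theorem 4.1]{LP}.

\begin{prop}\label{prop:traces}
Let $H/\Lambda$ be a flexible quotient of $M$, and let $\Gamma_0\le\Gamma$ be normal and of finite index in $\Lambda$. Then $I^2_{\lambda\gamma\lambda^{-1}}=I^2_\gamma$ on $X_0(M)$ for all $\gamma\in\Gamma_0$ and $\lambda\in\Lambda$.
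\end{prop}

\begin{proof}
Fix $\lambda$, and let $\rho_0$ have character $\chi_0$. By Mostow--Prasad rigidity the projectivization of $\rho_0$ extends to $\Lambda$. So there are $A\in\SL_2(\C)$ and a homomorphism $\epsilon:\Gamma_0\to\{\pm1\}$ such that
\[
\rho_0(\lambda\gamma\lambda^{-1})=\epsilon(\gamma)A\rho_0(\gamma)A^{-1}\qquad(\gamma\in\Gamma_0).
\]
For $\chi\in X_0(M)$ define two characters of $\Gamma_0$ by $\chi'(\gamma)=\chi(\gamma)$ and $\chi''(\gamma)=\epsilon(\gamma)\chi(\lambda\gamma\lambda^{-1})$. When $\chi=\chi_0$, both are the character of the discrete faithful representation $\rho_0|_{\Gamma_0}$.

Let $\mu\in\Gamma_0$ be parabolic. By Lemma~\ref{lem:flexible}(1), $\chi''(\mu)=\epsilon(\mu)\chi'(\mu)$ for every $\chi$. Evaluating at $\chi_0$, where $\chi_0(\mu)=\pm2$, gives $\epsilon(\mu)=1$. So $\chi'$ and $\chi''$ agree on all peripheral elements. Theorem~\ref{thm:local}, applied to $H/\Gamma_0$, shows that $\chi'=\chi''$ for $\chi$ near $\chi_0$. Since $X_0(M)$ is irreducible, this holds everywhere on it.
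\end{proof}

The converse in Theorem~\ref{thm:main} uses the following standard curves.

\begin{lemma}\label{lem:curve}
For each cusp there is an irreducible curve $C\subset X_0(M)$ on which $I_\alpha$ is non-constant for every slope $\alpha$ of that cusp, while $I_\gamma$ is constant for every $\gamma$ in the group of any other cusp.
\end{lemma}

\begin{proof}
Consider the $i$th cusp. By Theorem~\ref{thm:local}, the equations $I_{\mu_j}=\chi_0(\mu_j)$ for $j\ne i$ define a smooth curve near $\chi_0$. Let $C$ be its Zariski closure. We may take $\mu_i=\alpha$ in that theorem, so $I_\alpha$ is non-constant on $C$. Points of $C$ near $\chi_0$ are characters of representations near $\rho_0$. For $j\neq i$ these send $\mu_j$ to a non-central matrix of trace $\pm2$. Everything commuting with such a matrix has trace $\pm 2$, so $I_\gamma$ is constant for $\gamma$ in the $j$th cusp group.
\end{proof}

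\section{Extending Actions to Orbifold Groups}\label{sec:extend}

The trace identities say that the length function is invariant under $\Lambda$. We now turn this into an action of $\Lambda$. We use the theorem of Culler and Morgan \cite[Theorem 3.7]{CM}: if two minimal actions of a group on $\R$-trees fix no point, end or pair of ends, and have the same length function, then there is a unique equivariant isometry between the trees.

\begin{prop}\label{prop:extend}
Let $M=H/\Gamma$ be a manifold cover of $H/\Lambda$, and let $\Gamma_0\le\Gamma$ be normal and of finite index in $\Lambda$. Let $\Gamma$ act non-trivially and without inversions on $T$, and suppose that $\ell(\lambda\gamma\lambda^{-1})=\ell(\gamma)$ for all $\gamma\in\Gamma_0$ and $\lambda\in\Lambda$. Then there are an integer $e$ and a non-trivial action of $\Lambda$ without inversions on a tree $T'$, such that every surface in $M$ that is taut for $T'$ is taut for $T^{(e)}$. If $\Gamma$ preserves no end and no pair of ends of $T$, one can take $e=2$.
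\end{prop}

\begin{proof}
We start with an observation about an invariant subtree $T_0\subset T$. A surface dual to $T_0$ is dual to $T$. Projecting labels to $T_0$ shows that any surface dual to $T$ contains a union of components that is dual to $T_0$. So a surface that is taut for $T_0$ is taut for $T$. The same holds after subdivision.

Suppose first that $\Gamma$ preserves no end and no pair of ends. The same is true of $\Gamma_0$. Indeed, $\Gamma_0$ contains a hyperbolic element, so the ends with finite $\Gamma_0$-orbit number at most two, and they form a $\Gamma$-invariant set. The two groups have the same minimal subtree $T_0$, the union of the axes. By the theorem of Culler and Morgan, for each $\lambda\in\Lambda$ there is a unique isometry $\iota_\lambda$ of $T_0$ with $\iota_\lambda(\gamma x)=\lambda\gamma\lambda^{-1}\iota_\lambda(x)$ for all $\gamma\in\Gamma_0$. By uniqueness, $\lambda\mapsto\iota_\lambda$ is an action extending that of $\Gamma$. The tree $T_0$ has a branch point, and its vertices are the points at integer distance from the branch points. So the action is simplicial, and we take $T'=T_0^{(2)}$.

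In the remaining cases we first replace $T$ by a line. If $\Gamma$ preserves a pair of ends, we use the line between them. Suppose that $\Gamma$ fixes an end. Let $b:T\to\R$ be a Busemann function that is integral on vertices and increases toward that end. Then $b(\gamma x)=b(x)+\psi(\gamma)$ for a homomorphism $\psi:\Gamma\to\Z$, and $\ell=|\psi|$. We claim that $T$ and the line, with $\Gamma$ translating by $\psi$, have the same dual surfaces.

Composing with $b$ turns a labelling in $T$ into a labelling in the line. Conversely, let $f$ be a labelling in the line. Choose a ray $r$ to the fixed end with $b(r(n))=n$. For each $\gamma$ we have $\gamma r(n)=r(n+\psi(\gamma))$ once $n$ is large. Let $R_1,\dots,R_s$ represent the orbits of regions, and put
\[
\hat f(\gamma R_i)=\gamma\, r(f(R_i)+n).
\]
The stabilizer of each $R_i$ is finitely generated and lies in $\ker\psi$, so $\hat f$ is well defined for large $n$. There are finitely many orbits of adjacent pairs of regions $(R_i,\gamma R_j)$. For representatives of these, and for large $n$, we have $\hat f(\gamma R_j)=r(f(\gamma R_j)+n)$, which is adjacent to $\hat f(R_i)$. So $\hat f$ is a labelling. This proves the claim, and the same argument applies to each subdivision.

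We may therefore assume that $T=\R$, with vertex set $\Z$. After shrinking $\Gamma_0$, it acts by translations through a non-zero homomorphism $\psi$. Two homomorphisms to $\Z$ with the same absolute value agree up to a global sign. So $\psi(\lambda\gamma\lambda^{-1})=\epsilon(\lambda)\psi(\gamma)$ for a homomorphism $\epsilon:\Lambda\to\{\pm1\}$. The group $\Gamma$ acts by $t\mapsto\epsilon(\gamma)t+z(\gamma)$, where $z$ is a cocycle with values in the module $\Q_\epsilon$.

Since the indices are finite, restriction maps $H^1(\Lambda;\Q_\epsilon)$ onto the $\Lambda$-invariant part of $H^1(\Gamma_0;\Q_\epsilon)$, which contains $\psi$. Restriction from $\Gamma$ to $\Gamma_0$ is injective for the same reason. Hence $z$ extends to a cocycle on $\Lambda$. As $\Lambda$ is finitely generated, the extension takes values in $\frac1n\Z$ for some $n$. It defines an action of $\Lambda$ without inversions on $T'=T^{(2n)}$, extending that of $\Gamma$.
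\end{proof}

\begin{remark}
Neither Theorem~\ref{thm:tree} nor Proposition~\ref{prop:extend} requires $\Lambda$ to preserve orientation, and neither refers to $X_0(M)$. So on any component of $X(M)$, a valuation that detects a surface detects a taut one that is invariant under all isometries of $M$ preserving its length function.
\end{remark}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the statement.

\maintheorem*

\begin{proof}
Write $M=H/\Gamma$ and $Q=H/\Lambda$, and let $\Gamma_0$ be the intersection of the conjugates of $\Gamma$ in $\Lambda$. Since $\phi$ is associated to $X_0(M)$, Proposition~\ref{prop:traces} gives $\tr^2\phi(\lambda\gamma\lambda^{-1})=\tr^2\phi(\gamma)$ for $\gamma\in\Gamma_0$ and $\lambda\in\Lambda$. By \eqref{eq:length}, the action on $T_v$ is non-trivial and satisfies the hypothesis of Proposition~\ref{prop:extend}. Let $T'$ and $e$ be as in that proposition. We may take $e=2$ if $\phi(\Gamma)$ is not virtually solvable.

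Theorem~\ref{thm:tree} gives a 2-suborbifold $S\subset Q$ whose preimage $F\subset M$ is taut for $T'$. Then $F$ is taut for $T_v^{(e)}$. By Lemma~\ref{lem:subdivide} it is a disjoint union of $e$ surfaces that are taut for $T_v$.

For the converse, fix a cusp of $M$ and let $C$ be the curve given by Lemma~\ref{lem:curve}. Choose an ideal point of $C$ at which the trace of some slope of this cusp has a pole. By hypothesis this point detects a taut surface $F$ for which $\tilde F$ is $\Lambda$-invariant. By \eqref{eq:length} and Corollary~\ref{cor:meets}, $F$ has boundary on the chosen cusp and on no other. So $\Lambda$ preserves the set of boundary planes of $H$ lying over this cusp. This holds for every cusp, so $Q$ has as many cusps as $M$.

In one of these planes, $\partial\tilde F$ is a non-empty family of lines, each at bounded distance from a straight line in one fixed direction. The stabilizer of the plane in $\Lambda$ permutes the lines, so it preserves this direction up to sign. It therefore acts by maps $z\mapsto\pm z+b$, and the cusp is flexible.
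\end{proof}

Corollary~\ref{cor:sym} follows by applying the theorem and its converse to $Q=M/G$, and using Lemma~\ref{lem:flexible}.

\begin{proof}[Proof of Corollary~\ref{cor:hurwitz}]
Take $F=F_1\sqcup F_2$ and $S$ as in the proof above. Then
\[
2\chi_-(F')\ \ge\ \chi_-(F)\ =\ -d\,\chi^{orb}(S).
\]
The suborbifold $S$ is two-sided in the orientable orbifold $Q$, so it is orientable. Each of its components has negative Euler characteristic. A compact orientable 2-orbifold with $\chi^{orb}<0$ has $\chi^{orb}\le-1/42$, and has $\chi^{orb}\le-1/6$ if its boundary is non-empty. If a peripheral trace has negative valuation, then $S$ has boundary by Corollary~\ref{cor:meets}. When $M$ has one cusp, $X_0(M)$ is a curve through $\chi_0$, so its tautological representation is not virtually solvable. We may then take $Q=M/\Isom^+(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slopes}]
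Let $C$ be the curve of Lemma~\ref{lem:curve} for the given cusp. At an ideal point where the trace of a slope of this cusp has a pole, Theorem~\ref{thm:main} gives a taut surface pulled back from $Q_M$. By Corollary~\ref{cor:meets} its boundary is non-empty and lies on this cusp only. Let $\alpha$ be its slope. The function $I_\alpha$ is non-constant on $C$, so it has a pole at some ideal point. There $\ell(\alpha)>0$, and the same construction gives a surface whose slope is not $\alpha$.
\end{proof}

\section{Two-Bridge Knots}\label{sec:twobridge}

This application uses the symmetry of the detected surface but not its tautness. The method is that of \cite{LP} for double twist knots, applied to longer continued fractions.

We first recall the classification of Hatcher and Thurston \cite[Theorem 1 and Proposition 2]{HT}. The exterior of the two-bridge knot with fraction $p/q$ contains no closed essential surface. Every essential surface, connected or not, is isotopic to one carried by the branched surface of a minimal edge path from $1/0$ to $p/q$ in the Farey graph. Here {\em minimal} means that the path never retraces an edge or follows two sides of a triangle in succession. Surfaces belonging to different paths are not isotopic. A minimal path corresponds to an expansion
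\[
\frac pq=r+\cfrac{1}{b_1-\cfrac{1}{b_2-\cdots}}\qquad\text{with all }|b_j|\ge2 .
\]
Its slope is $2(n^+-n^-)$ plus a constant depending only on the knot, where $n^+$ and $n^-$ count the positive and negative $b_j$. Ohtsuki \cite{Oh} showed that this slope is detected at an ideal point whenever some $|b_j|\ge3$; see also \cite{CEO}. It is then strongly detected, by Lemma~\ref{lem:boundary}, because a taut surface at that point cannot be closed.

Now let $p/q=1/(a_1+1/(a_2+\cdots+1/a_n))$ with all $a_i\geq3$. The enumeration in the next lemma is a special case of \cite[Proposition 3.3]{CFLM}.

\begin{lemma}\label{lem:paths}
The minimal paths correspond to the subsets $I\subset\{1,\dots,n\}$ containing no two consecutive integers. The slope of $I$ is $s_0+2\sum_{i\in I}(-1)^ia_i$ for a constant $s_0$, and it is strongly detected. If $n$ is odd and $a_i=a_{n+1-i}$ for all $i$, then an essential surface invariant under all orientation preserving isometries belongs to a set $I$ that is invariant under $i\mapsto n+1-i$.
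\end{lemma}

\begin{proof}
Minimal paths lie in the strip of Farey triangles between $1/0$ and $p/q$ \cite{HT}. Let $v_{-1}=1/0$, $v_0=0/1$, $v_1,\dots,v_n$ be the convergents. The strip is a chain of $n$ fans. The $i$th fan has $a_i$ triangles, its apex is $v_{i-1}$, and its rim runs from $v_{i-2}$ to $v_i$. A minimal path cannot use an edge from an apex to an interior vertex of the rim, and it cannot turn back. So it is made of entire rims and edges $v_{i-1}v_i$. It is determined by the set $I$ of rims that it uses, and the only restriction is that no two of these are consecutive.

Each $i\notin I$ contributes one entry $b_j$, of sign $(-1)^{i-1}$ and absolute value at least $a_i$. Each $i\in I$ contributes $a_i-1$ entries equal to $(-1)^i2$. This gives the formula for the slope. Some $i$ lies outside $I$ when $n\ge2$, so some $|b_j|\geq 3$ and Ohtsuki's theorem applies. We will only use the lemma with $n\geq 2$, and we assume this as part of its statement.

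In the palindromic case there is an orientation preserving symmetry that exchanges the two trivial tangles and reverses the path of each surface \cite[Lemma 7.1]{LP}. It exchanges the $i$th fan with the $(n+1-i)$th. It is isotopic to an isometry of the exterior. The last assertion follows, since different paths give non-isotopic surfaces.
\end{proof}

\bridgetheorem*

\begin{proof}
Take $n=2m+1$ and
\[
(a_1,\dots,a_n)=(4,4^2,\dots,4^m,3,4^m,\dots,4^2,4).
\]
The denominators of the convergents satisfy $q_i=a_iq_{i-1}+q_{i-2}$. Since $m$ is even, $q_i$ is odd for all $i\ge m$, so $p/q$ defines a knot. It is not a torus knot, as $p\not\equiv\pm1\pmod q$, so it is hyperbolic. All its boundary slopes are strongly detected by Lemma~\ref{lem:paths}.

For a set $I$ as in that lemma and $1\le i\le m+1$, let $c_i$ be the number of elements of $I\cap\{i,n+1-i\}$. The slope of $I$ is
\[
s_0+2\Big(\sum_{i=1}^m c_i(-4)^i-3c_{m+1}\Big).
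\]
This number determines $c_{m+1}\in\{0,1\}$ by parity. It then determines $c_1,\dots,c_m$, by uniqueness of expansions in base $-4$.

By Corollary~\ref{cor:sym}, a valuation on a canonical component that detects a slope also detects an invariant taut surface. That surface is not closed, so it has the same slope by Lemma~\ref{lem:boundary} and Corollary~\ref{cor:meets}. Hence the slope comes from a symmetric set $I$, for which $c_i\in\{0,2\}$ whenever $i\le m$. A symmetric set is determined by its intersection with $\{1,\dots,m+1\}$, and there are $\mathrm{Fib}_{m+3}$ such sets.

On the other hand, for each non-empty $J\subset\{1,\dots,m\}$ the set
\[
\{i: i\in J,\ i\text{ odd}\}\cup\{n+1-i: i\in J,\ i\text{ even}\}
\]
contains no consecutive integers. It has $c_i=1$ for $i\in J$, and $c_i=0$ otherwise. These sets give $2^m-1$ distinct slopes, none of which is detected on a canonical component. Finally, $\mathrm{Fib}_{m+3}/2^m\to0$.
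\end{proof}

\end{document}
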